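\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[DIV=10]{typearea}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}[subsection]{Construction}
\numberwithin{equation}{subsection}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Pone}{\mathbb{P}^1_k}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Nil}{\mathcal{N}il}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Qcoh}{\mathbf{Qcoh}}
\newcommand{\Catk}{\mathrm{Cat}^{\mathrm{perf}}_{\infty,k}}
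\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\maps}{maps}

\begin{document}

\title{Power series and $\mathbb{A}^1$-invariance of localizing invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sosnilo showed that a finitary localizing invariant becomes $\Aone$-invariant once
$p$ is inverted, if the base has characteristic $p$, and once it is reduced modulo $l$,
if $l$ is a unit on the base. We give a short proof of both statements by letting power
series act as automorphisms of a single functor. For the second statement the proof
does not need the invariant to be finitary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

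\section*{Introduction}

Algebraic K-theory cannot tell a regular noetherian scheme $X$ from $X\times\Aone$.
On singular schemes it often can, and other localizing invariants, such as Hochschild
homology, see the difference already for a point. For a localizing invariant $E$ of
$k$-linear stable $\infty$-categories the difference is recorded by the {\it nil-theory}
\[
NE(\sC):=\Cofib\bigl(E(\sC)\to E(\sC\otimes_k\Perf_{k[t]})\bigr),
\]
and $E$ is called {\it $\Aone$-invariant} when $NE(\sC)\simeq 0$ for every $\sC$.

\subsection{Invariance with coefficients}
Weibel \cite{Wei81} found that the groups $NK_*$ of a ring are $p$-power torsion in
characteristic $p$, and uniquely $l$-divisible when the integer $l$ is a unit. Tabuada
\cite{Tab17} carried this over to the K-theory of dg-categories, and Sosnilo \cite{Sos24}
to arbitrary finitary localizing invariants over a connective commutative ring spectrum.
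Our purpose is to give a short proof of Sosnilo's two theorems, in the following form.
Here $k$ is any commutative ring spectrum.

\begin{thm}[Theorem~\ref{thm:p}]\label{thm:intro_p}
Suppose that the prime $p$ is nilpotent in $\pi_0(k)$. Then $E[\frac1p]$ is
$\Aone$-invariant for every finitary $k$-localizing invariant $E$.
\end{thm}

\begin{thm}[Theorem~\ref{thm:l}]\label{thm:intro_l}
Suppose that the integer $l$ is a unit in $\pi_0(k)$. Then $E/l$ is $\Aone$-invariant
for every $k$-localizing invariant $E$.
\end{thm}

In \cite{Sos24} the second theorem is proved for finitary $E$, and the expectation is
expressed there that it holds more generally. The same paper points out that the first
theorem fails without the finitary hypothesis.

\subsection{Outline of the proof}
For a commutative $k$-algebra $A$ let
\[
\W(A):=1+x\,\pi_0(A)\ps{x},
\]
a group under multiplication of power series. This is the additive group of big Witt
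vectors; its ring structure will play no role. The proof has two steps.
\begin{enumerate}
\item If $y$ is a nilpotent endomorphism of a perfect $k$-module $M$ and $f\in\W(A)$,
then $f(ty)$ is an automorphism of $M\otimes_k A[t]$, natural in $(M,y)$. Being a functor
of $\infty$-categories, $E$ turns natural automorphisms into loops. Together with the
boundary map for $\Aone\subset\mathbb{P}^1$ this gives homomorphisms
\[
\rho_A:\W(A)\to\pi_0\Maps(NE(k),NE(A)),
\]
and computing two cofibers shows that $\rho_k(1-x)=\id$. Taking an $l$-th root of $1-x$
now proves Theorem~\ref{thm:intro_l}.
\item If $p$ is nilpotent, the series $(1-x)^{p^n}$ tend to $1$. They therefore form a
single power series over the algebra $R$ of eventually constant sequences in $k$.
Applying $\rho_R$ to it shows that, for finitary $E$ and $\xi\in\pi_*NE(k)$, the sequence
$p^n\xi$ is eventually zero. This is Theorem~\ref{thm:intro_p}.
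\end{enumerate}
The proof in \cite{Sos24} first constructs an action of the rational Witt vectors, using
Almkvist's theorem and its extension to ring spectra. It then proves that this action is
continuous, by means of Frobenius and Verschiebung functors, a projection formula for
them, and a presentation of the category of nilpotent endomorphisms as a colimit of
categories of $k[t]/(t^n)$-modules. None of these ingredients is needed here.

\subsection{Earlier work}
Witt vector actions on $NK_*$ go back to Bloch and Stienstra (see \cite{Sti82,Wei81}), and
the idea of deducing such theorems from the above two properties of $1-x$ is Weibel's.
The automorphism $1-ty$ is the one in Bass's description of $NK_1$
\cite[Chapter~XII]{Bas68}. Its extension to the projective line comes from Quillen's
proof of the fundamental theorem \cite{Gra76}; for versions of that theorem for localizing
invariants see \cite{Tab17,Sos24,KK24}. Lemma~\ref{lem:boundary} is a form of the classical
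formula for the boundary map $K_1\to K_0$. Testing convergence on
$\mathbb{N}\cup\{\infty\}$, as in the second step, is familiar from the condensed
mathematics of Clausen and Scholze.

There are also more recent related results, none of which we use. Efimov \cite{Efi25}
identifies the maps from the reduced localizing motive of $\Aone$ to the motive of a
connective ring with $\mathrm{TR}$, which gives a much deeper explanation for the
appearance of all big Witt vectors. Ramzi, Sosnilo and Winges \cite{RSW25} show that
localizing motives also control the invariants that preserve only $\aleph_1$-filtered
colimits. Burghardt \cite{Bur26} proves the analogue of Theorem~\ref{thm:intro_l} for
motivic spectra over a derived scheme, using finite \'etale covers and Milnor--Witt
relations.

\subsection{Structure of the paper}
Section~\ref{sec:reminder} collects standard background. Section~\ref{sec:aut} attaches a
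map to an automorphism of a functor and computes its boundary. The homomorphisms $\rho_A$
are constructed in Section~\ref{sec:witt}, and the theorems are deduced in
Section~\ref{sec:main}.

\subsection*{Notations \& Conventions}
\begin{itemize}
\item Commutative ring spectra and algebras are $\mathbb{E}_\infty$. Polynomial algebras
are the flat ones, $A[t]=A\otimes\Sigma^\infty_+\mathbb{N}$. The commutative
$A[y]$-algebra $A\ps{y}$ is the $y$-completion of $A[y]$. It is functorial in $A$, and its
homotopy ring is $\pi_*(A)\ps{y}$.
\item The objects of $\Catk$ are small idempotent complete stable $k$-linear
$\infty$-categories. Functors between them are exact and $k$-linear, and natural
transformations are $k$-linear.
\item We abbreviate $E(\Perf_A)$ to $E(A)$, and likewise for $NE$.
\item $\Maps$ stands for mapping spaces and $\maps$ for mapping spectra. An equality of
morphisms means that they are homotopic.
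\end{itemize}

\section{Reminder on localizing invariants and the projective line}\label{sec:reminder}

\subsection{}\label{ssec:facts}
A sequence $\sA\to\sB\to\sC$ in $\Catk$ is {\bf exact} if it identifies $\sA$ with a thick
subcategory of $\sB$ and $\sC$ with the idempotent completion of $\sB/\sA$. A
{\bf $k$-localizing invariant} is a functor $E$ from $\Catk$ to spectra that takes $0$ to
$0$ and exact sequences to fiber sequences. (Other targets are treated in
\ref{ssec:targets}.) It is {\bf finitary} if it commutes with filtered colimits. We use the
following general facts; see \cite{BGT13} and \cite[Sections~4, 5]{HSS17} for the first two.
\begin{enumerate}
\item (Additivity.) $E$ takes semiorthogonal decompositions, in particular finite
products, to direct sums. A fiber sequence of functors $F'\to F\to F''$ gives
$E(F)=E(F')+E(F'')$.
\item The functor $\sC\otimes_k-$ preserves exact sequences and filtered colimits. Hence
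$E(\sC\otimes_k-)$ is a $k$-localizing invariant, and it is finitary if $E$ is.
\item The functor $A\mapsto\Perf_A$ preserves finite products and filtered colimits of
algebras.
\item (\cite[Theorem~2.1]{Nee92}.) Let $\sT$ be a compactly generated stable
$\infty$-category and let $\sT'\subset\sT$ be the localizing subcategory generated by a set
$S$ of compact objects. Then the compact objects of $\sT'$ form the thick subcategory
generated by $S$, and $\sT'\to\sT\to\sT/\sT'$ gives an exact sequence on compact objects.
\end{enumerate}

\subsection{The projective line}
We glue $\Pone$ from two affine lines with coordinates $t$ and $s=t^{-1}$, so that
\[
\Qcoh_{\Pone}=\Mod_{k[t]}\times_{\Mod_{k[t,t^{-1}]}}\Mod_{k[s]}.
\]
Its subcategory of compact objects is $\Perf_{\Pone}$. An object $\sF$ has components
$\sF_t$ and $\sF_s$, and global sections $\Gamma(\sF)=\sF_t\times_{\sF_s[s^{-1}]}\sF_s$. The
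line bundle $\sO(-1)$ is trivialized on the two charts in such a way that the homogeneous
coordinates $z_0,z_1:\sO(-1)\to\sO$ have components
\[
z_0=(1,s),\qquad z_1=(t,1).
\]
Let $\Nil\subset\Mod_{k[s]}$ be the thick subcategory generated by $k=k[s]/(s)$.
Restriction of scalars gives functors $\iota:\Perf_k\to\Nil$ and $U:\Nil\to\Perf_k$.

The next lemma is well known. We include the argument since $k$ is arbitrary.

\begin{lem}\label{lem:P1}
The functors $i(M)=(0,M)$ and $q(\sF)=\sF_t$ form an exact sequence
\[
\Nil\xrightarrow{\,i\,}\Perf_{\Pone}\xrightarrow{\,q\,}\Perf_{k[t]}.
\]
The middle term has a semiorthogonal decomposition into two copies of $\Perf_k$, generated
by $\sO(-1)$ and $\sO$. The functor $\Gamma$ sends it to $\Perf_k$, and $\Gamma i\simeq U$.
\end{lem}
\begin{proof}
Since $\Gamma$ preserves colimits, the objects $\sO$, $\sO(-1)$ and $i(k)=\Cofib(z_0)$ are
compact. Moreover $\maps(i(k),\sF)=\Fib(s:\sF_s\to\sF_s)$. If $\sF$ is right orthogonal to
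$\sO$ and $\sO(-1)$, then $s$ is therefore invertible on $\sF_s$, so that
$\sF_t=\Gamma(\sF)=0$ and $\sF_s=\sF_t[t^{-1}]=0$. Thus $\sO$ and $\sO(-1)$ generate.
Together with $\Gamma(\sO)=k$ and $\Gamma(\sO(-1))=0$, this gives the decomposition and
shows that $\Gamma$ preserves compact objects. The formula for $\Gamma$ gives
$\Gamma i\simeq U$.

On $\Qcoh_{\Pone}$ the functor $q$ has the fully faithful right adjoint
$M\mapsto(M,M[t^{-1}])$. Its kernel consists of the pairs $(0,M)$ with $M[s^{-1}]=0$, and is
generated by $i(k)$ by the formula for $\maps(i(k),-)$. Now apply \ref{ssec:facts}(4).
\end{proof}

\section{Automorphisms of functors}\label{sec:aut}

From now on $E$ is a $k$-localizing invariant.

\begin{constr}\label{constr:loop}
An automorphism $\alpha$ of a functor $F:\sD\to\sC$ is a loop in $\Maps_{\Catk}(\sD,\sC)$.
Applying $E$ and subtracting the constant loop at $E(F)$, we get a loop at $0$ in
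$\Maps(E(\sD),E(\sC))$, that is, a map
\[
[\alpha]:\Sigma E(\sD)\to E(\sC).
\]
It depends only on the equivalence class of the pair $(F,\alpha)$. By construction,
\begin{equation}\label{eq:formal}
[\alpha\beta]=[\alpha]+[\beta]\qquad\text{and}\qquad[H\alpha]=E(H)\circ[\alpha]
\end{equation}
for a second automorphism $\beta$ of $F$ and a functor $H:\sC\to\sC'$.
\end{constr}

\subsection{}\label{ssec:lifts}
Let $\sA\xrightarrow{i}\sB\xrightarrow{q}\sC$ be an exact sequence, with boundary map
$\partial:E(\sC)\to\Sigma E(\sA)$. To lift a map $g:X\to E(\sB)$ to $E(\sA)$ is to give a
nullhomotopy of $E(q)g$. Two nullhomotopies $h,h'$ form a loop
$(h')^{-1}h:\Sigma X\to E(\sC)$, and its composite with $\partial$ is the suspension of the
difference of the two lifts. We fix the sign of $\partial$ so that this difference is the
lift given by $h$ minus the lift given by $h'$.

\begin{lem}\label{lem:boundary}
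In this situation, let $F,G:\sD\to\sB$ be functors and let $a,b:F\to G$ be natural
transformations such that $q(a)$ and $q(b)$ are equivalences. Regard their cofibers as
functors $\sD\to\sA$. Then
\[
\partial\circ[q(b)^{-1}q(a)]=\Sigma E(\Cofib a)-\Sigma E(\Cofib b).
\]
\end{lem}
\begin{proof}
The equivalence $q(a)$ gives a homotopy between $E(qF)$ and $E(qG)$, hence a lift
\[
\delta(a):E(\sD)\to E(\sA)
\]
of $E(G)-E(F)$. The same holds for $b$, and by \ref{ssec:lifts} the left side of the formula
is $\Sigma\delta(a)-\Sigma\delta(b)$. So it is enough to show that $\delta(a)=E(\Cofib a)$.

Both sides are compatible with precomposition by functors into $\sD$. We may therefore
take $\sD$ to be the full subcategory $\sQ\subset\Fun(\Delta^1,\sB)$ of arrows inverted by
$q$, and $a$ to be the tautological map from the source to the target. Consider the
functors
\[
\sB\to\sQ,\quad X\mapsto(X\xrightarrow{\id}X),\qquad\qquad
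\sA\to\sQ,\quad Z\mapsto(0\to iZ).
\]
Every $u:X\to Y$ in $\sQ$ sits in a natural fiber sequence
$\id_X\to u\to(0\to\Cofib u)$. By additivity $E(\sB)\oplus E(\sA)\to E(\sQ)$ has a section,
so we may compare the two sides on $E(\sB)$ and on $E(\sA)$. On $E(\sB)$ the homotopy
defining $\delta(a)$ is constant, and both sides are zero. On $E(\sA)$ it comes from the
equivalence $0\simeq qi$ that exhibits $E(\sA)$ as the fiber of $E(q)$, and both sides are
the identity.
\end{proof}

\section{Witt vectors}\label{sec:witt}

Let $\partial:E(k[t])\to\Sigma E(\Nil)$ be the boundary map of the sequence in
Lemma~\ref{lem:P1}. For a commutative $k$-algebra $A$ write $\pr_A:E(A[t])\to NE(A)$ for the
projection. Since $k\to k[t]$ has a retraction, we can fix a section $\varepsilon$ of $\pr_k$.

\begin{constr}\label{constr:rho}
Regard $M\in\Nil$ as a $k[y]$-module by renaming $s$ to $y$, and consider the functor
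\[
G_A:\Nil\to\Perf_{A[t]},\qquad M\mapsto M\otimes_kA[t].
\]
The natural map
\[
G_A(M)=M\otimes_{k[y]}A[t][y]\longrightarrow M\otimes_{k[y]}A[t]\ps{y}
\]
is an equivalence for $M=k[y]/(y)$, and hence for all $M\in\Nil$. Multiplication on the
second factor thus defines a ring homomorphism
\[
\pi_0(A)[t]\ps{y}\to\pi_0\mathrm{End}(G_A).
\]
For $f\in\W(A)$ the series $f(ty)$ is a unit of the source, so it gives an automorphism of
$G_A$. We define $\rho_A(f)$ to be the composite
\[
NE(k)\xrightarrow{\ \varepsilon\ }E(k[t])\xrightarrow{\ \partial\ }\Sigma E(\Nil)
\xrightarrow{\ [f(ty)]\ }E(A[t])\xrightarrow{\ \pr_A\ }NE(A).
\]
\end{constr}

\begin{prop}\label{prop:rho}
The maps $\rho_A(f)$ have the following properties.
\begin{enumerate}
\item $\rho_A(fg)=\rho_A(f)+\rho_A(g)$.
\item $NE(\phi)\circ\rho_A(f)=\rho_{A'}(\phi(f))$ for every map $\phi:A\to A'$ of commutative
$k$-algebras.
\item $\rho_k(1-x)=\id$.
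\end{enumerate}
\end{prop}
\begin{proof}
The equivalence $G_A\otimes_{A[t]}A'[t]\simeq G_{A'}$ is induced by the algebra map
$A[t]\ps{y}\to A'[t]\ps{y}$, so it carries $f(ty)$ to $\phi(f)(ty)$. Thus (1) and (2) follow
from \eqref{eq:formal}.

For (3), consider the two maps
\[
a=1\otimes z_0-y\otimes z_1,\quad b=1\otimes z_0\ :\quad
M\otimes_k\sO(-1)\longrightarrow M\otimes_k\sO
\]
in $\Perf_{\Pone}$, natural in $M\in\Nil$. On the $t$-chart they are the automorphisms $1-ty$
and $1$ of $G_k(M)$. On the $s$-chart they are the endomorphisms $s-y$ and $s$ of
$M\otimes_kk[s]=M\otimes_{k[y]}k[y,s]$. The algebra maps $k[y,s]\to k[y]$ given by
$s\mapsto y$ and $s\mapsto0$ identify their targets, as $k[y,s]$-modules, with the cofibers of
$s-y$ and of $s$; this can be read off from homotopy groups. Consequently
$\Cofib a\simeq\id$ and $\Cofib b\simeq\iota U$ as endofunctors of $\Nil$, and
Lemma~\ref{lem:boundary} gives
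\[
\partial\circ[1-ty]=\id-\Sigma E(\iota U).
\]
Since $U\simeq\Gamma i$ and $\Sigma E(i)\circ\partial=0$, we obtain
\[
\partial\circ[1-ty]\circ\partial=\partial.
\]
Next, $E(\Perf_{\Pone})\simeq E(k)\oplus E(k)$ by Lemma~\ref{lem:P1}. As
$q(\sO)\simeq q(\sO(-1))\simeq k[t]$, the map $E(q)$ restricts on each summand to the canonical
map $E(k)\to E(k[t])$. Hence $\pr_k\circ E(q)=0$, and $\pr_k$ factors through $\partial$. The last
display then yields $\pr_k\circ[1-ty]\circ\partial=\pr_k$. Composing with $\varepsilon$ proves (3).
\end{proof}

\section{Divisibility and torsion in Nil-theories}\label{sec:main}

\begin{thm}\label{thm:l}
Let $l$ be an integer that is a unit in $\pi_0(k)$, and let $E$ be a $k$-localizing
invariant. Then multiplication by $l$ is an equivalence on $NE(\sC)$ for every $\sC\in\Catk$.
In other words, $E/l$ is $\Aone$-invariant.
\end{thm}
\begin{proof}
Replacing $E$ by $E(\sC\otimes_k-)$, we may assume that $\sC=\Perf_k$. For
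$f=1+\sum_{m\geq1}c_mx^m$, the coefficient of $x^m$ in $f^l$ is $lc_m$ plus a polynomial in
$c_1,\dots,c_{m-1}$. So the equation $f^l=1-x$ can be solved recursively in $\W(k)$. By
Proposition~\ref{prop:rho} we have $l\cdot\rho_k(f)=\id$, that is, $\rho_k(f)$ is inverse to
multiplication by $l$.
\end{proof}

\subsection{Eventually constant sequences}\label{ssec:R}
Let $R_n$ be the product of copies of $k$ indexed by $\{0,\dots,n-1,\infty\}$. Let
$R_n\to R_{n+1}$ keep all coordinates and copy the coordinate $\infty$ into the new
coordinate $n$. The colimit $R$ comes with $k$-algebra maps $\ev_n:R\to k$ for
$n\in\mathbb{N}\cup\{\infty\}$.

Suppose that $H$ is a functor from commutative $k$-algebras to abelian groups that
preserves finite products and filtered colimits. Then
$H(R)=\operatorname{colim}_nH(k)^{n+1}$. So the maps $\ev_n$ with $n\in\mathbb{N}$ identify $H(R)$
with the group of eventually constant sequences in $H(k)$, and $\ev_\infty$ returns the
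eventual value. This applies to $H=\pi_0$. By \ref{ssec:facts}(1) and (3) it also applies to
$H=\pi_dNE$ when $E$ is finitary.

\begin{thm}\label{thm:p}
Let $p$ be a prime that is nilpotent in $\pi_0(k)$, and let $E$ be a finitary $k$-localizing
invariant. Then $NE(\sC)[\frac1p]\simeq0$ for every $\sC\in\Catk$. In other words,
$E[\frac1p]$ is $\Aone$-invariant.
\end{thm}
\begin{proof}
Again we may assume that $\sC=\Perf_k$. For fixed $m\geq1$, the identity
$m\binom{p^n}{m}=p^n\binom{p^n-1}{m-1}$ shows that $\binom{p^n}{m}$ tends to zero
$p$-adically. Hence the coefficient of $x^m$ in $(1-x)^{p^n}$ vanishes in $\pi_0(k)$ for large
$n$. So there is a series $w\in\W(R)$ with
\[
\ev_n(w)=(1-x)^{p^n}\quad(n\in\mathbb{N}),\qquad\ev_\infty(w)=1.
\]
Let $\xi\in\pi_dNE(k)$, and put $\eta=\rho_R(w)(\xi)\in\pi_dNE(R)$.
Proposition~\ref{prop:rho} gives
\[
\ev_n(\eta)=p^n\xi\quad(n\in\mathbb{N}),\qquad\ev_\infty(\eta)=0.
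\]
By \ref{ssec:R} it follows that $p^n\xi=0$ for large $n$.
\end{proof}

\subsection{Other targets}\label{ssec:targets}
The main theorems are now proved. We add that they do not depend on $E$ taking values in
spectra. Everything up to and including Theorem~\ref{thm:l} holds word for word with
values in any stable $\infty$-category. In Theorem~\ref{thm:p} we used elements of homotopy
groups, and these can be avoided as follows.

\begin{prop}
Theorem~\ref{thm:p} holds for finitary $k$-localizing invariants with values in any cocomplete
stable $\infty$-category, in particular for the universal one.
\end{prop}
\begin{proof}
As before let $\sC=\Perf_k$. Put $X=NE(k)$, and let $c:X\to X[\frac1p]$ be the canonical map.
Let $e_n\in\pi_0(R)$ be the idempotent supported at $n\in\mathbb{N}$. The functors
$\Perf_k\to\Perf_R$ given by tensoring with $R$ and with the modules $e_nR$ induce a map
\[
X\oplus\bigoplus_{n\in\mathbb{N}}X\longrightarrow NE(R).
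\]
It is an equivalence, being the colimit of the analogous maps for the algebras $R_n$, whose
matrices are unitriangular. Define $\lambda:NE(R)\to X[\frac1p]$ to be zero on the first
summand and $p^{-n}c$ on the summand indexed by $n$.

The shift $(r_0,r_1,\dots)\mapsto(r_\infty,r_0,r_1,\dots)$ defines a $k$-algebra endomorphism
$\theta$ of $R$. It sends $e_n$ to $e_{n+1}$, so $p\,\lambda\circ NE(\theta)=\lambda$. Comparing
coordinates shows that
\[
w=(1-e_0x)\cdot\theta(w)^p.
\]
The factor $1-e_0x$ is the image of $(1-x,1)\in\W(R_1)$. By Proposition~\ref{prop:rho},
$\rho_R(1-e_0x)$ is therefore the inclusion of the summand indexed by $0$, and
\[
\lambda\circ\rho_R(w)=c+p\,\lambda\circ NE(\theta)\circ\rho_R(w)=c+\lambda\circ\rho_R(w).
\]
Thus $c=0$. Since $c$ becomes an equivalence after inverting $p$, we get $X[\frac1p]\simeq0$.
\end{proof}

\end{document}
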